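# Meander Numbers Modulo 4, via an Involution on Stamp Foldings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the number of closed meanders of order $n$. Let $S_n$ be the number of semi-meanders of order $n$, which is also the number of meandric partners of the rainbow partition in $\mathrm{NC}(n)$. No closed formula is known for either sequence. We determine both modulo 4, for every $n$, from the binary expansion of $n$. In particular, both sequences are 2-automatic modulo 4, and each is divisible by 4 at all but $O(\log^2x)$ indices $n\le x$. Reflection symmetry gives one congruence between the two sequences. A second comes from an involution which cuts a folded strip of stamps and reattaches it at its free end. Together the two congruences close up into a recurrence.

## 1. Introduction

### Framework of the paper

A meandric system of order $n$ consists of two non-crossing pairings of $2n$ points on a line, one drawn above the line and one below. It is a *meander* if it forms a single closed curve. The numbers $M_n$ of meanders begin
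$$1,\ 2,\ 8,\ 42,\ 262,\ 1828,\ 13820,\ 110954,\ 933458,\ \ldots$$
Equivalently, $M_n$ counts the ordered pairs of partitions at the maximal distance $n-1$ in the Hasse diagram of $\mathrm{NC}(n)$. Two such partitions are called *meandric partners*.

Goulden, Nica and Puder [GNP20] count these pairs when one member is an interval partition. They single out two problems beyond the reach of their method: counting all pairs, and counting the partners of the rainbow partition $\{\{1,n\},\{2,n-1\},\ldots\}$. The second problem is answered by the semi-meander numbers $S_n$, which begin
$$1,\ 1,\ 2,\ 4,\ 10,\ 24,\ 66,\ 174,\ 504,\ 1406,\ \ldots$$
It is also the classical stamp folding problem, since a strip of $n$ labelled stamps has $nS_n$ foldings [Koe68, Lun68].

Work on these numbers has mostly concerned their size. There are bounds on the growth rate [AP05, CDDV26], a ratio limit theorem [Arg26], and predictions for the critical exponents [DFGG00]. Here we obtain exact information, valid for every $n$, with no restriction on the meanders being counted.

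### Closed meanders

**Theorem 1.1.** *Let $n\ge2$. Then $M_n\equiv2\pmod4$ if $n$ has one of the forms*
$$2^s,\qquad 2^s-2^t+1\quad(s>t\ge2),\qquad 2^s-2^t+3\quad(s>t\ge3).$$
*For every other $n\ge 2$, the number $M_n$ is divisible by 4.*

**Remark 1.2.**

1. The closest earlier results known to us are the parity of the open meander numbers (Lemma 2.4 below) and the congruence $M_n\equiv2\pmod{2p}$ for $n$ a power of a prime $p$; see Lando and Zvonkin [LZ93]. The latter covers $n=2^s$. The whole even case of Theorem 1.1 follows from symmetry alone, and the substance of the theorem is the odd case.

2. Up to $n=32$, the residue 2 occurs at $n=2,4,5,8,9,11,13,16,17,19,25,27,29,32$. All of these are prime powers, but this is an accident: the next two indices are 33 and 35.

### The rainbow base-point

**Theorem 1.3.** *Let $n\ge7$. Then $S_n\equiv2\pmod4$ if $n$ has one of the forms*
$$2^s+2,\qquad 2^s-2^t+r\quad(r\in\{3,4\},\ s>t\ge2),\qquad 2^s-2^t+r\quad(r\in\{5,6\},\ s>t\ge3).$$
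*For every other $n\ge 7$, the number $S_n$ is divisible by 4.*

Theorems 1.1 and 1.3 agree with all the values tabulated in [Leg14], which come from Jensen's computations [Jen00]. These are $M_n$ for $n\le22$ and $S_n$ for $n\le45$. The proofs do not use the tables. They go through the following congruences.

**Theorem 1.4.** *Modulo 4, one has*
$$S_{2j+3}\equiv M_{2j+1}\quad(j\ge2),\qquad\qquad M_{2j+1}\equiv M_{2j-1}+M_{j+1}\quad(j\ge3).$$

**Corollary 1.5.** *The sequences $(M_n\bmod4)$ and $(S_n\bmod4)$ are 2-automatic, and neither is eventually periodic. The number of $n\le x$ with $4\nmid M_n$ is $(\log_2x)^2+O(\log x)$. The number of $n\le x$ with $4\nmid S_n$ is $2(\log_2x)^2+O(\log x)$. The series $\sum_{n\ge2}(M_n/2)z^n$, reduced modulo 2, is algebraic of degree at most 4 over $\mathbb F_2(z)$.*

Descriptions by binary digits are familiar for sequences with explicit formulas, such as the Catalan and Motzkin numbers [DS06]. For meanders no such formula is available, and we use involutions instead.

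The key involution is the rotation of a path at its free end, due to Pósa [Pós76] and known in polymer physics as a backbite move. Its use in parity arguments goes back to Thomason [Tho78]. What makes it effective here is a simple count. The number of ways to add a stamp to a folding exceeds the number of available rotations by exactly 1, except when the folding closes up into a meander, where the excess is 2.

Our results are arithmetic only. They do not determine the growth rate or the exponent of $M_n$, and they do not settle the conjecture of [GNP20] that the rainbow has the most meandric partners. We also do not determine the residues modulo 8.

### Paper organization

Section 2 reviews meanders, open meanders and foldings. Section 3 derives a congruence from the reflections of a meander. Section 4 introduces the involution on foldings and derives a second congruence. Section 5 combines the two and proves the statements above.

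## 2. Background on Meanders and Foldings

Two disjoint pairs of points on a line or a circle *cross* if their elements interlace. We regard a non-crossing pairing of $\{1,\ldots,2n\}$ as an involution without fixed points. Each of its pairs joins an odd number to an even one.

For two such pairings $\alpha$ and $\beta$, the components of the meandric system $(\alpha,\beta)$ correspond to the cycles of $\alpha\beta$ on the odd numbers. Hence
$$(\alpha,\beta)\text{ is a meander}\iff\alpha\beta\text{ acts as an $n$-cycle on the odd numbers}.\tag{2.1}$$
The rainbow partition doubles to the pairing $\rho(i)=2n+1-i$. Thus $S_n$ is the number of $\alpha$ for which $(\alpha,\rho)$ is a meander.

We will use two elementary observations repeatedly.

**Lemma 2.1.** *Let $f,g$ be commuting involutions of a finite set $X$, and suppose that $f$ has no fixed points. Then*
$$|X|\equiv|\mathrm{Fix}(g)|+|\mathrm{Fix}(fg)|\pmod4.$$

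*Proof.* The two fixed sets are disjoint, since a point in both would be fixed by $f$. Every other point lies in an orbit of size 4. ∎

**Lemma 2.2.** *Consider a reflection of a line or a circle, and a pair of points lying strictly on opposite sides of its axis. Then the pair either equals its mirror image or crosses it.*

*Proof.* Choose a coordinate in which the reflection is negation, and write the pair as $\{-u,v\}$ with $u,v>0$. If $u<v$, then $-v<-u<u<v$, so the pair crosses $\{-v,u\}$. The case $u>v$ is symmetric. ∎

### Open meanders

**Definition 2.3.** An *open meander of order $j\geq1$* is an ordering $(y_1,\ldots,y_j)$ of $\{1,\ldots,j\}$ with the following property. Put $y_0=0$ and $y_{j+1}=j+1$, and call $\{y_l,y_{l+1}\}$ the $l$-th arc, for $0\le l\le j$. Then no two arcs whose indices have the same parity cross. The number of open meanders of order $j$ is denoted by $m_j$.

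For $j=2h-1$, identifying the points $0$ and $2h$ turns the even arcs and the odd arcs into the two pairings of a meander. This is reversible, so
$$m_{2h-1}=M_h.\tag{2.2}$$

For $j\ge1$, put $\delta(j)=1$ if $j$ is a power of 2 (including $j=1$), and $\delta(j)=0$ otherwise. The next lemma is classical; see [LZ93], and [Leg14, Section 6] for the halving step. We include the proof because its argument recurs below.

**Lemma 2.4.** *The number $M_h$ is even for $h\ge2$, and $m_j\equiv\delta(j)\pmod2$ for all $j\ge1$.*

*Proof.* The system $(\alpha,\alpha)$ has $h$ components. So for $h\ge2$ the involution $(\alpha,\beta)\mapsto(\beta,\alpha)$ fixes no meander, and $M_h$ is even. By (2.2) and $m_1=1$, it remains to show that $m_{2h}\equiv m_h\pmod2$.

Consider the involution of the open meanders of order $2h$ given by $y'_l=2h+1-y_{2h+1-l}$. At a fixed point, the arcs with indices $l$ and $2h-l$ are mirror images. For $l<h$ they are distinct arcs of the same parity, so by Lemma 2.2 neither passes over the centre. Since $y_0=0$, it follows that $(y_1,\ldots,y_h)$ is an ordering of $\{1,\ldots,h\}$.

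The central arc $\{y_h,2h+1-y_h\}$ crosses an arc of the left half exactly when $\{y_h,h+1\}$ does. The fixed points are therefore in bijection with the open meanders of order $h$. ∎

### Foldings

**Definition 2.5.** Place the elements of $\mathbb Z/n\mathbb Z$ in order around a circle. A *folding of order $n$* is an ordering $x=(x_1,\ldots,x_n)$ of these points, with $x_1=0$, whose chords
$$c_l=\{x_l,x_{l+1}\},\qquad1\le l\le n-1,$$
have the property that no two with indices of the same parity cross.

**Proposition 2.6** (see [DFGG97, Section 2])**.** *There are $S_n$ foldings of order $n$.*

*Proof.* Both objects describe the same configurations: a directed simple arc and a simple closed curve on the oriented sphere, meeting transversally at $n$ points, up to orientation-preserving homeomorphism.

First, cut the sphere open along the arc. This gives a disk with $2n$ boundary points, on which the curve induces a non-crossing pairing $\alpha$. Regluing the cut identifies $i$ with $\rho(i)$, so the curve is connected exactly when $(\alpha,\rho)$ is a meander.

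Alternatively, make the closed curve a round circle, with the start of the arc inside it. List the intersection points as $x_1,\ldots,x_n$ in their order along the arc. The pieces of the arc between consecutive points lie alternately outside and inside the circle, so $x$ is a folding. Conversely, each folding determines one such configuration. ∎

## 3. Symmetric Meanders

**Proposition 3.1.** *For $n\ge2$, one has modulo 4*
$$M_n\equiv\begin{cases}2m_n,&n\text{ even},\\ S_n+m_n,&n\text{ odd}.\end{cases}$$

*Proof.* Apply Lemma 2.1 to the meanders of order $n$, with
$$f(\alpha,\beta)=(\beta,\alpha),\qquad g(\alpha,\beta)=(\rho\alpha\rho,\rho\beta\rho).$$
These are the reflections in the horizontal and vertical axes. They commute, and $f$ has no fixed points.

*Fixed points of $fg$.* These are the meanders of the form $(\alpha,\rho\alpha\rho)$. The product of the two pairings is $(\alpha\rho)^2$, and $\alpha\rho$ preserves the set of odd numbers. The square of a permutation of $n$ objects is an $n$-cycle exactly when the permutation is an $n$-cycle and $n$ is odd. By (2.1), there are $S_n$ fixed points for odd $n$ and none for even $n$.

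*Fixed points of $g$.* Consider a meandric system fixed by $g$. By Lemma 2.2, each arc either stays in one half of the line or is its own mirror image. Call the arcs of the second kind *central*.

After the central arcs are removed, the left half $\{1,\ldots,n\}$ consists of paths and cycles. Each cycle is a component of the system. Each path forms a component together with its mirror image and the central arcs at its ends. Hence the system is a meander exactly when the left half is a single path. There are then two central arcs, and the $n+1$ arcs met along the path, including these two, alternate between top and bottom.

If $n$ is odd, one central arc is on top and the other is below. Replace the top one by an arc to $0$, and the bottom one by an arc to $n+1$. An end of the path can be joined to the far left or the far right exactly when it lies within no arc of the left half on that side of the line. So this replacement is a bijection onto the open meanders of order $n$, and there are $m_n$ fixed points.

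If $n$ is even, both central arcs are on the same side of the line, and there are two choices of side. Join the leftmost end of the path to $0$ and the other end to $n+1$. Every open meander of even order has $y_1<y_n$, so for each choice of side this is again a bijection. There are $2m_n$ fixed points. ∎

By Lemma 2.4, Proposition 3.1 already determines $M_n\bmod4$ for even $n$. For odd $n$ it only exchanges one unknown sequence for another. The next section provides a second relation between them.

## 4. An Involution on Marked Foldings

Let $x$ be a folding of order $n$. Call the chord $c_l$ *active* if $l\equiv n\pmod2$. These are the chords that a further chord $c_n$ would have to avoid. They are pairwise disjoint, and they cover all the points except $x_n$ and, when $n$ is even, $x_1$.

The active chords cut the disk into regions. Let $R(x)$ be the region containing $x_n$.

**Definition 4.1.** A *marked folding* is a pair $(x,i)$ such that $c_i$ is an active chord on the boundary of $R(x)$. Equivalently, $c_i$ is active, and no other active chord separates any two of the points
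$$x_i,\quad x_{i+1},\quad x_n.\tag{4.1}$$
The number of marked foldings of order $n$ is denoted by $K_n$.

Adding one stamp at a time is the standard way to generate foldings [Lun68, DFGG97]. We count the possible additions as follows.

**Proposition 4.2.** *For $n\ge1$,*
$$S_{n+1}=S_n+K_n+M_{n/2},$$
*where the last term is omitted if $n$ is odd.*

*Proof.* A folding of order $n+1$ arises uniquely from a folding $x$ of order $n$ by inserting a point $x_{n+1}$ into one of the gaps between consecutive points of the circle. The new chord $c_n$ must cross no active chord. So the permitted gaps are those on the boundary of $R(x)$.

Suppose that $k$ active chords bound $R(x)$, and that $u$ points of $R(x)$ lie on no active chord. Then $R(x)$ has $k+u$ gaps. Indeed, if $k\ge1$, its boundary contains $k$ circular arcs, and each of the $u$ points splits one gap into two. If $k=0$, the $u$ points cut the whole circle into $u$ gaps.

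The sum of $k$ over all foldings is $K_n$. We have $u=1$, except when $n$ is even and the chord $\{x_n,x_1\}$ crosses no active chord, in which case $u=2$.

In that exceptional case, the odd chords form one non-crossing pairing, and the even chords together with $\{x_n,x_1\}$ form another. Their union is a single cycle. Conversely, each meander of order $n/2$ gives exactly one such folding, by traversing it from the first point along the first pairing. So there are $M_{n/2}$ exceptional foldings. ∎

We now define two maps on marked foldings:
$$\begin{aligned}
\mathsf P(x,i)&=\big((x_1,\ldots,x_i,\ x_n,x_{n-1},\ldots,x_{i+1}),\ i\big),\\
\mathsf N(x,i)&=(-x,\ i).
\end{aligned}$$
The map $\mathsf P$ cuts the strip at the marked chord and reattaches the loose part by its other end. The map $\mathsf N$ reflects the circle.

**Lemma 4.3.** *For $n\ge3$, the maps $\mathsf P$ and $\mathsf N$ are commuting involutions of the set of marked foldings of order $n$. Neither has a fixed point.*

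*Proof.* Write $\mathsf P(x,i)=(x',i)$. The chords of $x'$ are
$$c'_l=c_l\quad(l<i),\qquad c'_i=\{x_i,x_n\},\qquad c'_l=c_{n+i-l}\quad(l>i).$$
Since $n+i$ is even, every retained chord keeps the parity of its index. The one new chord $c'_i$ crosses no other active chord, by the condition on (4.1). So $x'$ is a folding.

The three points (4.1) are the same for $(x',i)$ as for $(x,i)$, and so are the other active chords. Hence $(x',i)$ is a marked folding. The map $\mathsf P$ is plainly an involution, and it has no fixed point because $i\le n-2$ gives $x_{i+1}\ne x_n$.

The map $\mathsf N$ preserves all the defining conditions and commutes with $\mathsf P$. It has no fixed point because, for $n\ge3$, some residue differs from its negative. ∎

**Proposition 4.4.** *For $j\ge1$, one has modulo 4*
$$K_{2j+1}\equiv2m_j,\qquad\qquad K_{2j+2}\equiv\begin{cases}2m_j,&j\text{ even},\\0,&j\text{ odd}.\end{cases}$$

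*Proof.* By Lemmas 2.1 and 4.3, $K_n\equiv|\mathrm{Fix}(\mathsf{PN})|\pmod4$. We count these fixed points exactly.

If $(x,i)$ is fixed, then $x_l=-x_l$ for all $l\le i$. At most two residues have this property, and $i\equiv n\pmod2$. So there are two cases:

- $n=2j+1$ and $i=1$, with $x_1=0$;
- $n=2j+2$ and $i=2$, with $x_1=0$ and $x_2=j+1$.

In both cases, being fixed means that $x$ has the form
$$x=(x_1,\ldots,x_i,\ y_1,\ldots,y_j,\ -y_j,\ldots,-y_1),\tag{4.2}$$
where none of the $y_l$ lies on the axis of the reflection.

For $1\le l<j$, the chord $c_{i+l}=\{y_l,y_{l+1}\}$ has mirror image $c_{n-l}$. These are distinct chords whose indices have the same parity. By Lemma 2.2, $y_l$ and $y_{l+1}$ lie on the same side of the axis. Hence $y_1,\ldots,y_j$ occupy exactly the $j$ points on one side. The map $\mathsf N$ exchanges the two sides. We may therefore assume that $(y_1,\ldots,y_j)$ is an ordering of $\{1,\ldots,j\}$, and multiply the count by 2.

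It remains to decide which orderings make (4.2) a marked folding. Put
$$d_0=\{x_i,y_1\},\qquad d_l=\{y_l,y_{l+1}\}\quad(1\le l<j),\qquad d_j=\{y_j,-y_j\},$$
so that $d_l=c_{i+l}$. The remaining chords of (4.2) are the mirror images of $d_1,\ldots,d_{j-1}$ and, when $i=2$, the axis $c_1$.

The marking condition holds automatically whenever (4.2) is a folding. Indeed, no other active chord separates $x_i$ from $y_1$, because $d_0$ is itself an active chord. The other active chords form a mirror-symmetric family, so none separates $x_i$ from $x_n=-y_1$ either.

The mirror images of $d_1,\ldots,d_{j-1}$ impose no further conditions. They lie on the other side of the axis, and any crossing among them, or with $d_j$, reflects to a crossing among $d_1,\ldots,d_j$.

If $i=1$, the only condition is thus that no two of $d_0,\ldots,d_j$ with indices of equal parity cross. Replacing the endpoint $-y_j$ of $d_j$ by a new point just beyond $j$ changes no crossings. So the condition says exactly that $(y_1,\ldots,y_j)$ is an open meander. This gives $2m_j$ fixed points.

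If $i=2$, the same argument applies after reversing the labels by $y\mapsto j+1-y$. There is one extra condition, coming from the axis $c_1$. It crosses $d_j=c_{j+2}$ and no other chord, which is permitted exactly when $j$ is even. This gives $2m_j$ fixed points for even $j$, and none for odd $j$. ∎

## 5. Arithmetic Consequences

All congruences between the numbers $M_n$ and $S_n$ in this section are modulo 4.

*Proof of Theorem 1.4.* Proposition 3.1, equation (2.2) and Lemma 2.4 give, for $j\ge1$,
$$M_{2j}\equiv2\delta(j),\tag{5.1}$$
$$M_{2j+1}\equiv S_{2j+1}+M_{j+1}.\tag{5.2}$$
Propositions 4.2 and 4.4, together with Lemma 2.4, give
$$S_{2j+2}\equiv S_{2j+1}+2\delta(j)\qquad(j\ge1),\tag{5.3}$$
$$S_{2j+3}\equiv S_{2j+2}+M_{j+1}+2\delta(j)\qquad(j\ge2).\tag{5.4}$$
In (5.4) we used that $\delta(j)=0$ for odd $j\ge3$.

Substitute (5.3) into (5.4). The terms $2\delta(j)$ cancel, and by (5.2) we obtain
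$$S_{2j+3}\equiv S_{2j+1}+M_{j+1}\equiv M_{2j+1}\qquad(j\ge2).$$
For $j\ge3$ this gives $S_{2j+1}\equiv M_{2j-1}$. Substituting that into (5.2) yields the second congruence of the theorem. ∎

*Proof of Theorem 1.1.* The even case is (5.1).

For the odd case we need two starting values. We have $S_3=2$, so $S_4\equiv0$ by (5.3). Propositions 4.2 and 4.4 then give $S_5\equiv S_4+M_2\equiv2$. By (5.2), $M_3\equiv0$ and $M_5\equiv2$.

Let $u_j\in\mathbb F_2$ be the residue of $M_{2j+1}/2$. Then $u_2=1$. Theorem 1.4 and (5.1) give
$$u_{2i+1}=u_{2i}+\delta(i+1)\quad(i\ge1),\qquad u_{2i}=u_{2i-1}+u_i\quad(i\ge2).\tag{5.5}$$

For $i\ge1$, put $\chi(i)=1$ if $i=2^s-2^t$ for some $s>t\ge0$, and $\chi(i)=0$ otherwise. Thus $\chi(i)=1$ when the binary expansion of $i$ is a run of ones followed by a possibly empty run of zeros. Clearly
$$\chi(2l)=\chi(l),\qquad\chi(2l-1)=\delta(l)\qquad(l\ge1).\tag{5.6}$$
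We claim that, for all $i\ge1$,
$$u_{2i}=\chi(i),\qquad u_{2i+1}=\chi(i)+\delta(i+1).\tag{5.7}$$

The second formula follows from the first by (5.5). We prove the first by induction on $i$, starting from $u_2=1$. For $i\ge2$, equation (5.5) and the induction hypothesis give
$$u_{2i}=\chi(i-1)+\delta(i)+u_i.$$

- If $i=2l$, then $\chi(i-1)=\delta(l)=\delta(i)$ and $u_i=\chi(l)=\chi(i)$. Hence $u_{2i}=\chi(i)$.
- If $i=2l+1$, then $\chi(i-1)=\chi(l)$, $\delta(i)=0$ and $u_i=\chi(l)+\delta(l+1)$. Hence $u_{2i}=\delta(l+1)=\chi(i)$.

This proves (5.7).

It follows that $M_{4i+1}\equiv2$ exactly when $4i=2^s-2^t$ with $s>t\ge2$. By (5.6), $\delta(i+1)$ equals $\chi(i)$ for odd $i$, and it vanishes for even $i\geq 2$. So $M_{4i+3}\equiv2$ exactly when $i$ is even and $\chi(i)=1$, that is, when $4i=2^s-2^t$ with $s>t\ge3$. ∎

*Proof of Theorem 1.3.* For odd $n\ge7$, Theorem 1.4 gives $S_n\equiv M_{n-2}$. By Theorem 1.1, this produces the cases $r=3$ and $r=5$.

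For even $n\ge8$, equation (5.3) gives $S_n\equiv S_{n-1}$ unless $n=2^s+2$. This produces the cases $r=4$ and $r=6$. If $n=2^s+2$, then $S_{n-1}\equiv M_{2^s-1}\equiv0$ by (5.7), and so $S_n\equiv2$. ∎

*Proof of Corollary 1.5.* The binary expansions of the numbers $2^s-2^t$ form a regular language. This property is preserved by adding a constant, taking finite unions, and changing finitely many elements. So both sequences are 2-automatic.

There are $\frac12(\log_2x)^2+O(\log x)$ numbers of the form $2^s-2^t$ up to $x$. This remains true under any fixed lower bound on $t$. Theorem 1.1 lists two disjoint families of this size and Theorem 1.3 lists four, in each case together with $O(\log x)$ further indices. The counting statements follow. Both exceptional sets are infinite and have density zero, so neither sequence is eventually periodic.

Finally, work in $\mathbb F_2[[z]]$, and put
$$\Phi=\sum_{s\ge0}z^{2^s},\qquad X=\sum_{i\ge1}\chi(i)z^i.$$
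Then $\Phi^2+\Phi=z$, and (5.6) gives $X^2+X=\Phi^2/z$. By (5.1) and (5.7),
$$\sum_{n\ge2}\frac{M_n}{2}\,z^n=\Phi^2+\frac{\Phi^8}{z}+(z+z^3)X^4.$$
The right-hand side lies in $\mathbb F_2(z,\Phi,X)$, which has degree at most 4 over $\mathbb F_2(z)$. ∎
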